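# Short proofs of decay and vanishing for axisymmetric steady Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of all the main results of Carrillo, Pan and Zhang on axisymmetric D-solutions. Their vorticity decay estimates follow from one local lemma applied twice, without the Biot–Savart law or singular integrals. The resulting logarithmic factors improve on the best known ones. Their vanishing theorem for periodic flows follows from testing the equation against one explicit divergence-free field.

## 1. Results and previous work

We consider

$$-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0. \tag{NS}$$

With $\omega=\operatorname{curl}u$, the first equation reads

$$\operatorname{curl}\omega+\omega\times u+\nabla\big(p+\tfrac12|u|^2\big)=0. \tag{1}$$

In cylindrical coordinates $(r,\theta,z)$, write $u=b+u^\theta e_\theta$ with $b=u^re_r+u^ze_z$. We call $u$ *axisymmetric* if $u^r,u^\theta,u^z$ do not depend on $\theta$. The hypothesis for decay is

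$$\int_{\{R<r<2R\}}\big(|\nabla u|^2+|u|^6\big)\,dx\le K\qquad\text{for all }R\ge1, \tag{2}$$

where $K>0$ is a constant.

Carrillo, Pan and Zhang [CPZ] state three main theorems: on decay, on vanishing, and on decay without symmetry. We prove all three.

**Theorem 1 (decay).** *Let $u$ be a smooth axisymmetric solution of (NS) in $\{r>1\}$ satisfying (2). There is $C$, depending only on $K$, such that for $r\ge e$ and all $z$,*

$$|u|\le C\frac{(\log r)^{1/2}}{r^{1/2}},\qquad |\omega^\theta|+|\nabla b|\le C\frac{(\log r)^{3/4}}{r^{5/4}},\qquad |\omega|+|\nabla u|\le C\frac{(\log r)^{7/8}}{r^{9/8}}.$$

**Theorem 2 (vanishing).** *Let $u\in C^2$, $p\in C^1$ solve (NS) in $\mathbb R^3$. If $u$ is bounded, axisymmetric and $2\pi$-periodic in $z$, then $u$ is a constant multiple of $e_z$. In particular, $u=0$ if $u\to0$ as $r\to\infty$.*

**Theorem 3 (no symmetry).** *Let $u$ be a smooth solution of (NS) in $\{r>1\}$ satisfying (2). For $\delta\in(0,1)$ and $R\ge2$ there is a measurable set $E\subset[0,2\pi]$, whose complement has measure less than $\delta$, such that*

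$$|u(r,\theta,z)|\le C(K)\Big(\frac{\log r}{\delta r}\Big)^{1/2}$$

*whenever $\theta\in E$, $R/2<r<2R$, $r\ge e$ and $z\in\mathbb R$.*

These contain Theorems 1.1, 1.2 and 1.3 of [CPZ], respectively. The corollary of [CPZ] for a slab is derived in Section 3.

### Previous work on decay

For finite Dirichlet integral, the velocity bound is due to Choe and Jin [CJ] and Weng [W]. The powers $r^{-5/4}$ and $r^{-9/8}$ are due to [CPZ]. The best previous estimates known to us are those of Wang and Yang [WY]. The last three columns below give the exponents of $\log r$.

| Quantity | Power of $r$ | [CPZ] | [WY] | Theorem 1 |
|---|---|---|---|---|
| $u$ | $-1/2$ | $1/2$ | $1/2$ | $1/2$ |
| $\omega^\theta$ | $-5/4$ | $3/4$ | $3/4$ | $3/4$ |
| $\nabla u^r,\nabla u^z$ | $-5/4$ | $7/4$ | $5/4$ | $\mathbf{3/4}$ |
| $\omega^r,\omega^z$ | $-9/8$ | $11/8$ | $9/8$ | $\mathbf{7/8}$ |

The proof in [CPZ] has four stages after the velocity bound:

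1. It derives separate energy estimates for the three vorticity components.
2. It bounds $\omega^\theta$ and $\nabla\omega^\theta$ pointwise.
3. It recovers $\nabla b$ from the Biot–Savart law and a weighted Calderón–Zygmund lemma.
4. It returns to the equations for $\omega^r$ and $\omega^z$.

The proof in [WY] starts from the estimates of [CPZ] and adds a finer Calderón–Zygmund lemma.

### Previous work on vanishing

Theorem 1.2 of [CPZ] assumes that $u\to0$, that the Dirichlet integrals over dyadic shells are bounded, and that $u^\theta$ and $u^z$ have zero mean in $z$. Its proof uses Green function estimates on $\mathbb R^2\times S^1$, an iteration of decay rates, and a Liouville theorem for solutions with $|u|\le C/r$.

Carrillo, Pan, Zhang and Zhao [CPZZ] gave a shorter argument without the mean conditions. It uses derivative bounds and a pressure oscillation estimate. It requires a finite Dirichlet integral, so it does not cover the theorem of [CPZ].

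The statement of Theorem 2 is due to Bang, Gui, Wang and Xie [BGWX, Theorem 1.4], who also treat weaker symmetry assumptions. Theirs is the simplest previous proof known to us that covers the full theorem of [CPZ]. It uses Stokes regularity estimates, the Bogovskii operator and Saint-Venant differential inequalities.

### What is new

For Theorem 1, we apply the logarithmic Sobolev estimate to the *gradient of a divergence-free field* instead of its curl. The passage from curl to gradient then takes place in $L^2$, where it is one integration by parts. This removes the Biot–Savart law, the Calderón–Zygmund lemma and the pointwise decay estimate for $\nabla\omega^\theta$. A single lemma gives both vorticity rates. The two improved exponents are new. Because the proof is local, it needs no information near the axis and no assumed limit at infinity.

For Theorem 2, the proof is new. One test field in (1) gives $\omega=0$, with no bound on any derivative of $u$ or on the size of $p$.

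Several ingredients are borrowed. Lemma 4 is an elementary form of the Brezis–Gallouet inequality [BG]. Its use in meridian planes, for the velocity and together with local vorticity energy estimates, comes from [CPZ]. The bounded stream function in Section 3 was used by Lei, Ren and Zhang [LRZ] in a Nash–Moser argument. Cutting off a stream function is a classical device, and the argument following (11) is standard (see, for example, [AC]).

The only outside results we use are the Sobolev inequalities, Liouville's theorem for harmonic functions, and the interior estimate

$$\|f\|_{H^{k+2}(B')}\le C(k,B,B')\big(\|\Delta f\|_{H^k(B)}+\|f\|_{L^2(B)}\big) \tag{3}$$

for balls $B'\Subset B$ and integers $k\ge0$.

## 2. Decay

In this section, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $K$. Derivatives of vector fields are Cartesian, and tensors carry the Euclidean norm.

### 2.1. Two standard facts

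First, a smooth solution satisfying (2) obeys

$$|u|+|\nabla u|+|\nabla^2u|\lesssim1\qquad\text{on }\{r\ge2\}. \tag{4}$$

This is ordinary interior regularity. We include the proof to show that the constant depends only on $K$.

On a unit ball centred in $\{r\ge2\}$, we have $\|u\|_6+\|\nabla u\|_2\lesssim1$ and

$$-\Delta u=\operatorname{curl}\omega,\qquad -\Delta\omega=\operatorname{curl}(u\times\omega).$$

Test the second equation with $\chi^2\omega$, where $\chi$ is a fixed cutoff in the ball. For $X=\|\nabla(\chi\omega)\|_2$ this gives

$$X^2\lesssim1+\|u\|_6\|\chi\omega\|_3(1+X)\lesssim 1+X^{1/2}(1+X).$$

Thus $X\lesssim1$, and (3) bounds $u$ in $H^2$ on a smaller ball. If $u$ is bounded in $H^k$ with $k\ge2$, then $u\times\omega$ is bounded in $H^{k-1}$. By (3), on smaller balls, $\omega$ is then bounded in $H^k$ and $u$ in $H^{k+1}$. Since $H^4\subset C^2$, (4) follows.

The second fact is a logarithmic inequality in the plane.

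**Lemma 4.** *Let $D\subset\mathbb R^2$ be the disc with centre $0$ and radius $\rho\ge2$. For $f\in C^1(\overline D;\mathbb R^m)$,*

$$|f(0)|\le\frac1{|D|}\int_D|f|+(\log\rho)^{1/2}\|\nabla f\|_{L^2(D)}+\rho^{-2}\|\nabla f\|_{L^\infty(D)}.$$

*Proof.* For a unit vector $\sigma$ and $0\le s\le\rho$, we have $|f(0)|\le|f(s\sigma)|+\int_0^\rho|\nabla f(t\sigma)|\,dt$. Averaging over $s\sigma\in D$ gives

$$|f(0)|\le\frac1{|D|}\int_D|f|+\frac1{2\pi}\int_D\frac{|\nabla f(y)|}{|y|}\,dy.$$

On $\{|y|<\rho^{-2}\}$, bound $|\nabla f|$ by its supremum. On the rest of $D$, use Cauchy–Schwarz and $\int|y|^{-2}dy=6\pi\log\rho$. ∎

For a point $x$ with $r(x)\ge8$, let $D_x$ be the disc with centre $x$ and radius $r(x)/4$ in the half-plane $\{\theta=\theta(x)\}$. We apply Lemma 4 on these discs, with the measure $dr\,dz$.

### 2.2. The velocity: proof of Theorem 3

If $R<16$, take $E=[0,2\pi]$ and use (4). If $R\ge16$, put

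$$I(\theta)=\int_{\mathbb R}\int_{R/4}^{4R}\big(|\nabla u|^2+|u|^6\big)\,dr\,dz .$$

By (2), $\int_0^{2\pi}I\,d\theta\le16K/R$. Hence the complement of $E=\{I\le32K/(\delta R)\}$ has measure at most $\delta/2$.

Let $\theta(x)\in E$ and $R/2<r(x)<2R$. Then $D_x\subset\{R/4<r<4R\}$. Lemma 4, Hölder's inequality and (4) give

$$|u(x)|\lesssim(R^{-2}I)^{1/6}+(I\log R)^{1/2}+R^{-2}\lesssim\Big(\frac{\log R}{\delta R}\Big)^{1/2}.$$

This proves Theorem 3. ∎

From now on $u$ is axisymmetric. Then $|u|$ does not depend on $\theta$, so Theorem 3 with $\delta=1/2$ gives the first estimate of Theorem 1:

$$|u|\lesssim r^{-1/2}(\log r)^{1/2}\qquad(r\ge e). \tag{5}$$

### 2.3. The main lemma

Axisymmetry gives

$$\operatorname{div}b=0,\qquad \operatorname{curl}b=\omega^\theta e_\theta,\qquad |\nabla u|^2=|\nabla b|^2+|\nabla u^\theta|^2+(u^\theta/r)^2 .$$

In particular, $|\nabla b|\le|\nabla u|$. Also, (4) holds for $b=u-(u\cdot e_\theta)e_\theta$.

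**Lemma 5.** *Let $V$ be either $b$ or $u$, and let $\xi=\operatorname{curl}V$. Let $R=r(x)\ge8$ and $\Lambda\ge R^{-2}$. Suppose that on $S=\{R/2<r<2R\}$,*

$$|u|\le\Lambda R,\qquad \xi\cdot(u\cdot\nabla\xi-\Delta\xi)\le\Lambda|\nabla u|^2 .$$

*Then*

$$|\nabla V(x)|\lesssim\Big(\frac{\Lambda\log R}{R}\Big)^{1/2}.$$

*Proof.* Let $T$ be the solid torus obtained by rotating $D_x$ about the axis. Choose $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$, $\chi=1$ on $T$ and $|\nabla\chi|\lesssim1/R$.

Multiply the second hypothesis by $\chi^2$ and integrate by parts:

$$\int\chi^2|\nabla\xi|^2\le\Lambda\int_S|\nabla u|^2+\int\chi|\xi|^2\,u\cdot\nabla\chi-2\int\chi\,\xi\cdot(\nabla\chi\cdot\nabla\xi).$$

Apply Young's inequality to the last term. Since $|\xi|\lesssim|\nabla u|$ and $|u||\nabla\chi|+|\nabla\chi|^2\lesssim\Lambda$, hypothesis (2) gives

$$\int\chi^2|\nabla\xi|^2\lesssim\Lambda .$$

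Next, integrate the identity

$$|\nabla^2V|^2-|\Delta V|^2=\partial_i\big(\partial_jV\cdot\partial_i\partial_jV-\partial_iV\cdot\Delta V\big)$$

against $\chi^2$, summing over repeated indices. Young's inequality and $\Delta V=-\operatorname{curl}\xi$ give

$$\int\chi^2|\nabla^2V|^2\lesssim\int\chi^2|\nabla\xi|^2+R^{-2}\int_S|\nabla V|^2\lesssim\Lambda .$$

The functions $|\nabla V|$ and $|\nabla^2V|$ do not depend on $\theta$. The volume element is $r\,dr\,d\theta\,dz$, and $r\ge3R/4$ on $T$. Therefore

$$\int_{D_x}|\nabla V|^2\,dr\,dz\lesssim\frac1R,\qquad \int_{D_x}|\nabla^2V|^2\,dr\,dz\lesssim\frac\Lambda R .$$

Lemma 4 with $f=\nabla V$, together with (4), now yields

$$|\nabla V(x)|\lesssim R^{-3/2}+\Big(\frac{\Lambda\log R}R\Big)^{1/2}+R^{-2}.$$

The middle term dominates because $\Lambda\ge R^{-2}$. ∎

### 2.4. Proof of Theorem 1

By (4) and (5), it remains to bound $\nabla b(x)$ and $\nabla u(x)$ when $R=r(x)\ge8$.

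Using $\omega^r=-\partial_zu^\theta$ and $\omega^z=\partial_ru^\theta+u^\theta/r$, we write the vorticity equation as

$$u\cdot\nabla\omega-\Delta\omega=\omega\cdot\nabla u=\omega\cdot\nabla b-\frac{u^\theta}r\big(\omega^\theta e_r+\omega^re_\theta\big). \tag{6}$$

Since $(u\cdot\nabla\omega)^\theta=b\cdot\nabla\omega^\theta+u^\theta\omega^r/r$, its $\theta$-component is the familiar equation

$$b\cdot\nabla\omega^\theta-\Big(\Delta-\frac1{r^2}\Big)\omega^\theta=\frac{u^r\omega^\theta-2u^\theta\omega^r}{r}. \tag{7}$$

**First take $V=b$.** For $\xi=\omega^\theta e_\theta$, the quantity $\xi\cdot(u\cdot\nabla\xi-\Delta\xi)$ equals $\omega^\theta$ times the left side of (7). Hence

$$\xi\cdot(u\cdot\nabla\xi-\Delta\xi)\lesssim\frac{|u|}r\,|\nabla u|^2 .$$

By (5), Lemma 5 applies with $\Lambda=CR^{-3/2}(\log R)^{1/2}$. Thus

$$|\nabla b|\lesssim r^{-5/4}(\log r)^{3/4}\qquad(r\ge e). \tag{8}$$

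**Then take $V=u$.** By (6),

$$\omega\cdot(u\cdot\nabla\omega-\Delta\omega)\lesssim\Big(|\nabla b|+\frac{|u|}r\Big)|\nabla u|^2 .$$

By (5) and (8), Lemma 5 applies with $\Lambda=CR^{-5/4}(\log R)^{3/4}$. Thus

$$|\nabla u|\lesssim r^{-9/8}(\log r)^{7/8}\qquad(r\ge e).$$

Finally, $|\omega^\theta|\lesssim|\nabla b|$ and $|\omega|\lesssim|\nabla u|$. ∎

## 3. Vanishing

This section is independent of Section 2. Constants now depend only on $\|u\|_\infty$.

### Proof of Theorem 2

Let $\Omega=\mathbb R^2\times(0,2\pi)$. For $R\ge1$, let $A_R=\Omega\cap\{R<r<2R\}$, so that $|A_R|=6\pi^2R^2$. Fix a smooth function $0\le\eta\le1$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. The cutoff $\varphi(r)=\eta(r/R)^4$ satisfies

$$|\varphi'|+|\varphi''|\le\frac CR\sqrt\varphi\;\mathbf 1_{\{R<r<2R\}}. \tag{9}$$

**The pressure is periodic.** Since $\nabla p$ is periodic, $p(x+2\pi e_z)-p(x)$ is a constant $c$. Testing the $z$-component of (NS) with $\varphi$ gives

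$$c\int_{\mathbb R^2}\varphi=\int_\Omega u^z(\Delta\varphi+u\cdot\nabla\varphi)=O(R).$$

As $\int_{\mathbb R^2}\varphi\ge\pi R^2$, we get $c=0$.

**The test field.** Put

$$\psi(r,z)=\int_0^zu^r(r,t)\,dt .$$

The divergence theorem on $\Omega\cap\{r<s\}$ gives $\int_0^{2\pi}u^r(s,z)\,dz=0$ for every $s>0$. So $\psi$ is periodic in $z$ and bounded. Its gradient is bounded on $\{r\ge1\}$, because $\operatorname{div}u=0$ gives

$$\partial_z\psi=u^r,\qquad \partial_r\psi=u^z(r,0)-u^z(r,z)-\psi/r .$$

Define

$$g=\varphi'\psi,\qquad v=\varphi u-g\,e_z .$$

The field $v$ is periodic and vanishes for $r\ge2R$. Moreover, $\operatorname{div}v=\varphi'u^r-\varphi'\partial_z\psi=0$.

**The estimate.** Multiply (1) by $v$ and integrate over $\Omega$. The gradient term drops out, leaving

$$0=\int_\Omega\omega\cdot(\operatorname{curl}v+u\times v)=\int_\Omega\varphi|\omega|^2+\int_\Omega\omega\cdot\big[\nabla\varphi\times u-(\nabla g+gu)\times e_z\big]. \tag{10}$$

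By (9) and the bounds on $u$, $\psi$ and $\nabla\psi$, the bracket vanishes outside $A_R$ and has size at most $C\sqrt\varphi/R$. Cauchy–Schwarz therefore gives

$$\int_\Omega\varphi|\omega|^2\le C\Big(\int_{A_R}\varphi|\omega|^2\Big)^{1/2}, \tag{11}$$

with $C$ independent of $R$.

This first shows that $\int_\Omega\varphi|\omega|^2\le C^2$ for all $R$, so $\omega\in L^2(\Omega)$. The right side of (11) then tends to zero as $R\to\infty$, so $\omega=0$.

Hence $\Delta u=-\operatorname{curl}\omega=0$. Being bounded and harmonic, $u$ is constant. A constant axisymmetric field is a multiple of $e_z$. ∎

### The slab

The next statement contains Corollary 1.1 of [CPZ].

**Corollary 6.** *Let $u$ be a bounded axisymmetric solution of (NS) in $\mathbb R^2\times[0,\pi]$, smooth up to the boundary. If $u^\theta=u^z=\partial_zu^r=0$ at $z=0$ and $z=\pi$, then $u=0$.*

*Proof.* The $\theta$-component of (NS) shows that $\partial_\theta p$ does not depend on $\theta$. Since $p$ is single-valued, $\partial_\theta p=0$.

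As in [CPZ], extend $u^r,p$ evenly and $u^\theta,u^z$ oddly across the walls. This preserves the axisymmetric equations and gives a $2\pi$-periodic flow. On the walls:

- the $\theta$-component of (NS) gives $\partial_z^2u^\theta=0$;
- the identity $\partial_z\operatorname{div}u=0$ gives $\partial_z^2u^z=0$;
- the $z$-component of (NS) then gives $\partial_zp=0$.

So the extension has $u\in C^2$ and $p\in C^1$. By Theorem 2, $u$ is a constant multiple of $e_z$, and the boundary condition forces $u=0$. ∎
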